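\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\ms}{(X,\dist,\mm)}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\De}{\mathbf D}
\newcommand{\Rem}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\ev}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
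\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}

\title{\bf The optimal ABP estimate on metric measure spaces and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Alexandroff--Bakelman--Pucci (ABP) estimate on every proper $\CD(K,N)$ space, $1<N\le\infty$, with no Riemannian or non-branching assumption. It bounds the measure of the vertex set by an integral over the contact set. The integrand is optimal for all $K$ and $N$. For finite $N$ the Laplacian only needs an upper bound in $L^N$, and this exponent is critical. We also prove a converse: a space with local doubling and Poincar\'e inequalities satisfies $\CD^*(K,N)$ if and only if it satisfies the corresponding ABP estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

The ABP estimate says that if the Laplacian of a function is bounded from above, then paraboloids touch the function from below on a large set. It is the starting point of the regularity theory for equations in non-divergence form \cite{CC}. Cabr\'e \cite{Cabre} carried it to Riemannian manifolds by touching with squared distance functions. Wang and Zhang \cite{WZ} proved it on weighted manifolds with a lower Ricci bound, in the form of an integral over the contact set. See \cite{IRV} for a recent use of such integrals.

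On $\RCD(K,N)$ spaces, estimates with non-sharp constants were found by Mondino--Semola \cite[Theorem 4.3]{MS} and Gigli \cite[Theorem 5.9]{G23} in their work on harmonic maps. They have since been applied to the harmonic map heat flow \cite{HZZ}. The strongest result known to us is due to Han \cite[Theorem 1.4]{Han}. For a vertex set $\De$ and a contact set $\Rem\subset\Omega$ of opening $t$, it reads
\begin{equation}\label{eq:han}
\mm(\De)\le \mm(\Rem)\Big(c_{K/N}(\theta_*)+\frac{t\,s_{K/N}(\theta_*)}{N\theta_*}\|(\Delta u)^+\|_{L^\infty}\Big)^N .
\end{equation}
Here $s_\kappa,c_\kappa$ are the generalized sine and cosine, and $\theta_*$ is the supremum (if $K\le0$) or the infimum (if $K>0$) of the distance on $\De\times\Omega$. The hypotheses are that the space is $\RCD(K,N)$ with $N<\infty$, that $\Delta u\in L^\infty$, and that $\mm(\partial\Omega)=0$. This leaves three questions.
\begin{itemize}
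\item Is there an integral estimate, as in the smooth case, and what is the best integrand?
\item How much integrability of the Laplacian is needed?
\item On exactly which spaces does the estimate hold?
\end{itemize}

We use the contact sets of \cite{Han}. Throughout, $\Omega\subset X$ is non-empty, bounded and open, $\De\subset X$ is non-empty and compact, $t>0$, and $\dist_y:=\dist(\cdot,y)$.

\begin{definition}[Contact sets]
Let $u\in C(\overline\Omega)$. We call $(x,y)\in\overline\Omega\times\De$
\begin{itemize}
\item a \emph{$2$-contact pair} if $x$ minimizes $u+\dist_y^2/(2t)$ over $\overline\Omega$;
\item a \emph{$1$-contact pair} if $\dist(x,y)=t$ and $x$ minimizes $u+\dist_y$ over $\overline\Omega$.
\end{itemize}
The compact set of first coordinates of $i$-contact pairs is denoted by $\Rem_i=\Rem_i(\De,\Omega,u,t)$.
\end{definition}

For $K\in\R$, $1<N<\infty$, $\theta\ge0$ and $a\in\R$, put $\kappa:=K/(N-1)$ and
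\begin{align*}
J_{K,N}(\theta,a)&:=\Big(\frac{s_\kappa(\theta)}{\theta}\Big)^{N-1}\Big(\frac1N+\frac{N-1}N\,\frac{\theta c_\kappa(\theta)}{s_\kappa(\theta)}+\frac aN\Big)_+^N,\\
J^*_{K,N}(\theta,a)&:=\Big(c_{K/N}(\theta)+\frac{s_{K/N}(\theta)}{N\theta}\,a\Big)_+^N,
\qquad J_{K,\infty}(\theta,a):=e^{a-K\theta^2/2}.
\end{align*}
At $\theta=0$ we take limits. We set $J_{K,N}=0$ if $\kappa\theta^2\ge\pi^2$, and $J^*_{K,N}=0$ if $K\theta^2\ge N\pi^2$. One has $J_{K,N}\le J^*_{K,N}$, and both equal $(1+a/N)_+^N$ when $K=0$. The inequality $\Delta u\le g$ is understood in the weak sense of Definition \ref{def:lap}.

\begin{theorem}[Optimal ABP estimate]\label{th:main}
Let $\ms$ be a $\CD(K,N)$ space with $K\in\R$ and $N\in(1,\infty]$. Let $u\in C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ satisfy $\Delta u\le g$ in $\Omega$, where $g\in L^1_{\rm loc}(\Omega)$. Assume $g^+\in L^N_{\rm loc}(\Omega)$ if $N<\infty$, and $e^{tg}\in L^1_{\rm loc}(\Omega)$ if $N=\infty$.
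\begin{itemize}
\item[\rm(i)] If $\Rem_2\subset\Omega$, then
\begin{equation}\label{eq:abp}
\mm(\De)\le\int_{\Rem_2}J_{K,N}\big(t|\D u|,\,tg\big)\d\mm .
\end{equation}
\item[\rm(ii)] If $\Rem_1\subset\Omega$ and every $y\in\De$ is the second coordinate of a $1$-contact pair, then $\Rem_1=\Rem_2$, so \eqref{eq:abp} holds on $\Rem_1$. If moreover $N<\infty$ and $X$ is essentially non-branching, then
\begin{equation}\label{eq:abp1}
\mm(\De)\le\int_{\Rem_1}\Big(c_\kappa(t)+\frac{s_\kappa(t)}{N-1}\,g\Big)_+^{N-1}\d\mm .
\end{equation}
\end{itemize}
\end{theorem}

These bounds are optimal already on $\RCD(K,N)$ spaces (Proposition \ref{pr:sharp}). The function $J_{K,N}$ cannot be lowered, equality occurs in \eqref{eq:abp1}, and \eqref{eq:abp} fails if $L^N$ is replaced by $L^p$ with $p<N$. The theorem contains \eqref{eq:han}, and for $K\neq0$ it gives a smaller factor even when $g$ is constant (Corollary \ref{co:han}).

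Our second theorem shows that the curvature hypothesis is also necessary. A \emph{PI space} is a space with local doubling and Poincar\'e inequalities, and $\CD^*$ is the reduced curvature-dimension condition.

\begin{theorem}[ABP characterizes curvature-dimension]\label{th:conv}
Let $K\in\R$ and $N\in(1,\infty)$. For a metric measure space $\ms$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $X$ satisfies $\CD^*(K,N)$.
\item[\rm(b)] $X$ is a PI space and, for all $\Omega,\De,t,u,g$ as in Theorem \ref{th:main}\,{\rm(i)},
\begin{equation}\label{eq:abpstar}
\mm(\De)\le\int_{\Rem_2}J^*_{K,N}\big(t|\D u|,\,tg\big)\d\mm .
\end{equation}
\end{itemize}
If $K=0$, or if $X$ is essentially non-branching, it follows that $X$ satisfies $\CD(K,N)$ if and only if it is a PI space on which \eqref{eq:abp} always holds.
\end{theorem}

\begin{example}[Spaces covered]
$\RCD(K,N)$ spaces are essentially non-branching \cite{RS}, so both parts of Theorem \ref{th:main} apply to them. Estimate \eqref{eq:abp} also holds on reversible Finsler manifolds with a lower bound on the weighted Ricci curvature \cite{Ohta}, and on all finite-dimensional normed spaces \cite{V}. These include $(\R^n,\|\cdot\|_\infty)$, where geodesics branch, optimal plans are not unique, and the Laplacian is multivalued.
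\end{example}

\noindent{\bf Final remarks:}
\begin{itemize}
\item The idea of viewing a contact set through optimal transport comes from \cite{MS,Han}. We do not estimate the density of the transported measure. We impose the desired bound as a constraint in a partial transport problem, and show that the Lagrange multiplier vanishes. The curvature enters through a lower bound for the Laplacian of a potential (Proposition \ref{pr:fun}), whose proof adapts Gigli's proof of the Laplacian comparison theorem \cite{G15}.
\item For $C^2$ functions on manifolds, \eqref{eq:abp} follows by differentiating the Jacobian inequality of \cite{CMS,Sturm}; we claim no novelty there. The passage from \eqref{eq:abp} to \eqref{eq:abp1} uses the needle decomposition, in the spirit of Cavalletti--Mondino \cite{CMo} and Ketterer \cite{Ket}. The fixed point argument for the converse is borrowed from the theory of market equilibria \cite{Debreu}.
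\item Some cases remain undecided. We do not prove \eqref{eq:abp1} on branching spaces. On such spaces with $K\ne0$, we only show that \eqref{eq:abp} lies between $\CD(K,N)$ and $\CD^*(K,N)$. For $N=\infty$ we keep the standing assumption that $X$ is proper, and we prove no converse.
\end{itemize}

\noindent{\bf Organization of the paper:}
Section \ref{pre} fixes notation and states the known results that we use. Section \ref{main} contains the proofs, the examples showing optimality, and two applications.

\section{Preliminaries}\label{pre}

A metric measure space $\ms$ is always a proper geodesic space with a Radon measure of full support.

\subsection{Optimal transport and curvature-dimension condition}

\subsubsection*{Transport plans}

Optimal plans and the distance $W_2$ refer to the cost $\dist^2$; see \cite{V}. Geodesics have constant speed and are defined on $[0,1]$, and $\ev_s(\gamma):=\gamma_s$. Every $W_2$-geodesic has the form $\mu_s=(\ev_s)_\sharp\PP$ for a \emph{dynamical optimal plan} $\PP$, that is, a measure on geodesics such that $(\ev_0,\ev_1)_\sharp\PP$ is optimal.

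We need two classical facts about plans with inequality constraints. The first is the duality for partial transport, cf.\ Caffarelli--McCann \cite{CMc}. The second is due to Strassen \cite{Str}.

\begin{lemma}\label{le:partial}
Let $\alpha,\beta$ be finite measures on compact metric spaces $Y,Z$. Write $\Pi^Y,\Pi^Z$ for the marginals of a measure $\Pi$ on $Y\times Z$.
\begin{itemize}
\item[\rm(1)] Let $b\in C(Y\times Z)$. There are a measure $\Pi$ with $\Pi^Y\le\alpha$, $\Pi^Z\le\beta$, and continuous functions $p,q\ge0$, such that $p(x)+q(y)\ge b(x,y)$ everywhere, with equality $\Pi$-a.e. Moreover $\Pi^Y=\alpha$ on $\{p>0\}$ and $\Pi^Z=\beta$ on $\{q>0\}$.
\item[\rm(2)] Let $\Gamma\subset Y\times Z$ be closed. Suppose that
$\beta(E)\le\alpha(\{x:(x,y)\in\Gamma\text{ for some }y\in E\})$
for all compact $E\subset Z$. Then there is a measure $\Pi$ on $\Gamma$ with $\Pi^Y\le\alpha$ and $\Pi^Z=\beta$.
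\end{itemize}
\end{lemma}

\begin{proof}
(1) Add an isolated point $*$ to $Y$ with mass $\beta(Z)+1$, and one to $Z$ with mass $\alpha(Y)+1$. Extend $b$ by zero. Kantorovich duality gives a coupling maximizing $\int b$, and continuous $p,q$ with $p+q\ge b$ and equality almost everywhere. Every coupling charges $(*,*)$, so we may normalize $p(*)=q(*)=0$. Then $p,q\ge0$, and they vanish on the mass coupled with $*$. Restrict the coupling to $Y\times Z$.

(2) Add to $Z$ a point of mass $\alpha(Y)-\beta(Z)$ which is related to all of $Y$, and apply \cite[Theorem 11]{Str}, which is the case of equal masses.
\end{proof}

\subsubsection*{Curvature-dimension conditions}

For $k\in\R$, let $s_k$ solve $s''+ks=0$ with $s(0)=0$, $s'(0)=1$, and let $c_k:=s_k'$. Put
\[
\sigma^{(s)}_{K,N}(\theta):=\frac{s_{K/N}(s\theta)}{s_{K/N}(\theta)},\qquad
\tau^{(s)}_{K,N}(\theta):=s^{1/N}\sigma^{(s)}_{K,N-1}(\theta)^{1-1/N},
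\]
with $\sigma^{(s)}_{K,N}(0)=s$, and $\sigma^{(s)}_{K,N}(\theta)=\infty$ if $K\theta^2\ge N\pi^2$.

\begin{definition}[\cite{Sturm,LV,BS}]
Let $1<N<\infty$. The space satisfies $\CD(K,N)$ if any two probability measures $\rho_0\mm,\rho_1\mm$ with bounded support admit a $W_2$-geodesic $(\rho_s\mm)$ and an optimal plan $\Sigma$ such that, for all $s\in(0,1)$ and $N'\ge N$,
\begin{equation}\label{eq:cd}
\int\rho_s^{1-1/N'}\d\mm\ge\int\Big[\tau^{(1-s)}_{K,N'}(\dist(x,y))\rho_0(x)^{-1/N'}+\tau^{(s)}_{K,N'}(\dist(x,y))\rho_1(y)^{-1/N'}\Big]\d\Sigma .
\end{equation}
Replacing $\tau$ by $\sigma$ defines $\CD^*(K,N)$. The condition $\CD(K,\infty)$ asks that measures $\mu_0,\mu_1$ with finite second moment and finite entropy $\mathrm{Ent}(\rho\mm):=\int\rho\log\rho\d\mm$ be joined by a geodesic with
\begin{equation}\label{eq:cdinf}
\mathrm{Ent}(\mu_s)\le(1-s)\mathrm{Ent}(\mu_0)+s\,\mathrm{Ent}(\mu_1)-\tfrac K2s(1-s)W_2^2(\mu_0,\mu_1).
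\end{equation}
\end{definition}

By scaling, these inequalities extend to finite measures of equal mass. We use the following results.

\begin{itemize}
\item[(C1)] One has $\tau^{(s)}_{K,N}\ge\sigma^{(s)}_{K,N}$, with equality if $K=0$ \cite{Sturm}. On essentially non-branching spaces (in the sense of \cite{RS}), $\CD^*(K,N)$ and $\CD(K,N)$ are equivalent \cite{CMi,Li}.
\item[(C2)] In a $\CD(K,\infty)$ space, measures with bounded densities and bounded supports are joined by a geodesic which satisfies \eqref{eq:cdinf} and has uniformly bounded densities for small $s$ \cite[Section 4]{AGMR}.
\item[(C3)] (Needle decomposition, \cite[Section 3]{CMo}.) Let $X$ be an essentially non-branching $\CD(K,N)$ space, $1<N<\infty$, and let $\phi$ be $1$-Lipschitz. Call $x,y$ \emph{aligned} if $|\phi(x)-\phi(y)|=\dist(x,y)$. There is a Borel set $\mathcal T$, containing almost every point that is aligned with another point, on which alignment is an equivalence relation. The function $\phi$ maps each class $X_\alpha$ isometrically onto an interval, and
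\[
\mm\llcorner_{\mathcal T}=\int Y_\alpha^{N-1}\,\mathcal H^1\llcorner_{X_\alpha}\d\mathfrak q(\alpha),
\]
where $Y_\alpha>0$ and $Y_\alpha''+\kappa Y_\alpha\le0$ weakly in the interior of $X_\alpha$.
\end{itemize}

\subsubsection*{The functions $J$ and their inverses}

Let $N<\infty$. Let $A(\theta)$ and $B(\theta)$ be the derivatives of $s\mapsto\tau^{(s)}_{K,N}(\theta)$ at $s=1$ and $s=0$:
\[
A(\theta)=\frac1N+\frac{N-1}N\frac{\theta c_\kappa(\theta)}{s_\kappa(\theta)},\qquad B(\theta)=\Big(\frac\theta{s_\kappa(\theta)}\Big)^{1-1/N}.
\]
Then $J_{K,N}=B^{-N}(A+a/N)_+^N$. The same formula with the derivatives $A^*,B^*$ of $\sigma^{(s)}_{K,N}$ gives $J^*_{K,N}$. By (C1), $A\le A^*$ and $B\ge B^*$, so $J_{K,N}\le J^*_{K,N}$.

Each of the three functions $J$ is continuous and non-decreasing in $a$. Uniformly for bounded $\theta$, it tends to $0$ as $a\to-\infty$, and it is at most $C(1+a^+)^N$, or $Ce^a$ if $N=\infty$. For $r>0$ put
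\[
\Lambda(\theta,r):=\begin{cases}N\big(B(\theta)r^{1/N}-A(\theta)\big)&\text{if }N<\infty,\\ \log r+K\theta^2/2&\text{if }N=\infty,\end{cases}
\]
with $\Lambda:=+\infty$ for those $\theta$ at which $\tau$ is infinite. Then
\begin{equation}\label{eq:inverse}
r>J_{K,N}(\theta,a)\quad\Longrightarrow\quad\Lambda(\theta,r)>a .
\end{equation}

\subsection{Differential structure of metric measure spaces}

We write $\lip f$ for the slope of $f$, $\lip^-f$ for its descending slope, and $|\D f|$ for its minimal weak upper gradient. The following facts are in \cite{AGSC,G15}.

\begin{itemize}
\item[(S1)] The map $f\mapsto|\D f|$ is pointwise a seminorm, and $|\D f|=|\D h|$ a.e.\ on a set where $f-h$ is constant. If $f_n\to f$ and $|\D f_n|\rightharpoonup G$ in $L^2$, then $|\D f|\le G$. For locally Lipschitz $f$ one has $|\D f|\le\lip^-f$ a.e.
\item[(S2)] Every $f\in W^{1,2}(X)$ is a limit \emph{in energy} of functions $f_n\in\Lip_c(X)$. This means that $f_n\to f$ in $L^2$ and $\int|\D f_n|^2\d\mm\to\int|\D f|^2\d\mm$.
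\item[(S3)] Let $\PP$ be a finite measure on geodesics, with bounded support, such that $(\ev_r)_\sharp\PP\le C\mm$ for $r\le s$. Then for locally Lipschitz $f$,
\[
\int|f(\gamma_s)-f(\gamma_0)|\d\PP\le\int_0^s\!\!\int|\D f|(\gamma_r)\,\dist(\gamma_0,\gamma_1)\d\PP\d r .
\]
\end{itemize}

We call $X$ a PI space if, on each bounded set, $\mm$ is doubling and a weak $(1,2)$-Poincar\'e inequality holds. For finite $N$, every $\CD^*(K,N)$ space, and hence every $\CD(K,N)$ space, is a PI space \cite{Sturm,BS,Raj}. On a PI space, $|\D f|=\lip f$ a.e.\ for locally Lipschitz $f$, by Cheeger's theorem \cite{Ch}.

\begin{definition}[Upper Laplacian bound]\label{def:lap}
Let $u\in W^{1,2}_{\rm loc}(\Omega)$ and $g\in L^1_{\rm loc}(\Omega)$. We write $\Delta u\le g$ in $\Omega$ if
\begin{equation}\label{eq:super}
\frac12\int_\Omega\big(|\D u|^2-|\D(u+f)|^2\big)\d\mm\le\int_\Omega fg\d\mm
\qquad\text{for all }0\le f\in W^{1,2}(X)\cap C_c(\Omega).
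\end{equation}
\end{definition}

By convexity, \eqref{eq:super} is equivalent to $-\int\D^+f(\nabla u)\d\mm\le\int fg\d\mm$, in the notation of \cite{G15}. On PI spaces and on infinitesimally Hilbertian spaces, Lipschitz functions are dense in $W^{1,2}$, so it suffices to test with $f\in\Lip_c(\Omega)$. On such spaces, $\Delta u\le g$ therefore holds as soon as one measure-valued Laplacian of $u$ is at most $g\mm$. In particular, a non-positive singular part is allowed.

The converse uses the resolvent of the Laplacian. For $n>0$ and $v\in L^2\cap L^\infty$, let $u_v$ be the minimizer of $\int(|\D u|^2+n(u-v)^2)\d\mm$ on $W^{1,2}(X)$, and let $g_v:=n(u_v-v)$.

\begin{lemma}\label{le:res}
One has $\|u_v\|_\infty\le\|v\|_\infty$, $\Delta u_v\le g_v$ and $\Delta(-u_v)\le-g_v$. The maps $v\mapsto u_v$ and $v\mapsto|\D u_v|$ are continuous in $L^2$. If $X$ is a PI space, the family $\{u_v:\|v\|_\infty\le n\}$ is equicontinuous on bounded sets.
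\end{lemma}

\begin{proof}
The bound follows by truncation. For the Laplacian inequalities, compare $u_v$ with $u_v\pm\lambda f$, use convexity and let $\lambda\downarrow0$. As for any proximal map, $u_v$ and the minimum value depend continuously on $v\in L^2$. Hence so does $\int|\D u_v|^2\d\mm$, and then (S1) gives the continuity of $|\D u_v|$. The last claim is De Giorgi's H\"older estimate for minimizers with bounded right-hand side on PI spaces \cite{KS,GMP}.
\end{proof}

\section{Alexandroff--Bakelman--Pucci estimate}\label{main}

\subsection{Contact sets}

\subsubsection*{Envelopes of paraboloids}

For $\psi\in C(\De)$, define the locally Lipschitz function
\begin{equation}\label{eq:w}
w(x):=\max_{y\in\De}\Big(\psi(y)-\frac{\dist^2(x,y)}2\Big),\qquad x\in X.
\end{equation}
Let $\Gamma_w\subset X\times\De$ be the set of pairs at which the maximum is attained. Since $\psi(y)-w(x)\le\dist^2(x,y)/2$, with equality exactly on $\Gamma_w$, a boundedly supported plan on $\Gamma_w$ is optimal. For the same reason, every optimal plan with the same marginals is concentrated on $\Gamma_w$.

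The next lemma is a version of the metric Brenier theorem and of the first order differentiation formula of Ambrosio--Gigli--Savar\'e \cite{AGSC,AGSM}.

\begin{lemma}\label{le:first}
\begin{itemize}
\item[\rm(1)] Let $X$ be a PI space. For a.e.\ $x$, all pairs $(x,y)\in\Gamma_w$ satisfy $\dist(x,y)=|\D w|(x)$.
\item[\rm(2)] Let $X$ be a PI space, and let $\mu_0,\mu_1\ll\mm$ have equal finite mass and bounded support. There are Borel functions $\ell_0,\ell_1$ such that \emph{every} optimal plan is concentrated on $\{\dist(x,y)=\ell_0(x)=\ell_1(y)\}$.
\item[\rm(3)] Let $\PP$ be a finite, boundedly supported measure on geodesics with $(\gamma_0,\gamma_1)\in\Gamma_w$, such that $(\ev_0)_\sharp\PP\le C\mm$. Assume that $X$ is a PI space, or that $(\ev_s)_\sharp\PP\le C\mm$ for all small $s$. Then $\dist(\gamma_0,\gamma_1)=|\D w|(\gamma_0)$ $\PP$-a.e., and for every Lipschitz $f$,
\[
\limsup_{s\downarrow0}\int\frac{f(\gamma_0)-f(\gamma_s)}s\d\PP\le\frac12\int\big(|\D(w-f)|^2-|\D w|^2\big)(\gamma_0)\d\PP .
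\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $(x,y)\in\Gamma_w$, let $\theta:=\dist(x,y)$, and let $\gamma$ be a geodesic from $x$ to $y$. From $w(z)-w(x)\ge\frac12(\theta^2-\dist^2(z,y))$ we get
\begin{equation}\label{eq:slopes}
\lip^-w(x)\le\theta,\qquad w(\gamma_s)-w(x)\ge\big(s-\tfrac{s^2}2\big)\theta^2 .
\end{equation}
Thus $\lip^-w(x)\le\theta\le\lip w(x)$, and (1) follows from (S1) and Cheeger's theorem. By Kantorovich duality, all optimal plans in (2) are concentrated on a single set $\Gamma_w$, with $\De=\supp\mu_1$. So (1) gives $\ell_0$, and $\ell_1$ is obtained by symmetry.

For (3), put $v:=w-f$ and $\theta:=\dist(\gamma_0,\gamma_1)$. Then
\[
\limsup_{s\downarrow0}\int\frac{v(\gamma_s)-v(\gamma_0)}s\d\PP\le\frac12\int\big(|\D v|^2(\gamma_0)+\theta^2\big)\d\PP .
\]
On a PI space this follows from Fatou's lemma and $\lip v=|\D v|$. In the other case it follows from (S3), because the densities of $(\ev_r)_\sharp\PP$ converge weakly$^*$ in $L^\infty$ as $r\downarrow0$. Subtracting the second inequality of \eqref{eq:slopes} gives
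\[
\limsup_{s\downarrow0}\int\frac{f(\gamma_0)-f(\gamma_s)}s\d\PP\le\frac12\int\big(|\D v|^2(\gamma_0)-\theta^2\big)\d\PP .
\]
We know that $|\D w|(\gamma_0)\le\theta$ a.e. The choice $f=0$ shows that equality holds, and (3) follows.
\end{proof}

\subsubsection*{$2$-contact and $1$-contact sets}

\begin{lemma}\label{le:contact}
Let $u\in C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$.
\begin{itemize}
\item[\rm(1)] Let $X$ be a PI space. For a.e.\ $x\in\Rem_2\cap\Omega$, all $2$-contact pairs $(x,y)$ satisfy $\dist(x,y)=t|\D u|(x)$.
\item[\rm(2)] If every $y\in\De$ is the second coordinate of a $1$-contact pair, then the $1$-contact pairs and the $2$-contact pairs coincide.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Take $\psi(y):=\min_{\overline\Omega}(tu+\dist_y^2/2)$ in \eqref{eq:w}. Then $w\le tu$ on $\overline\Omega$, with equality on $\Rem_2$, and the $2$-contact pairs lie in $\Gamma_w$. Apply Lemma \ref{le:first}\,(1) and locality.

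(2) We argue as in \cite{Han}. For $x\in\overline\Omega$,
\[
u(x)+\frac{\dist^2(x,y)}{2t}\ge u(x)+\dist(x,y)-\frac t2\ge\min_{\overline\Omega}(u+\dist_y)-\frac t2 .
\]
Equality holds throughout exactly when $(x,y)$ is a $1$-contact pair, and by hypothesis this happens for some $x$.
\end{proof}

Suppose that $\Rem_2\subset\Omega$, and that \eqref{eq:abp} holds for every compact subset of $\De$. Lemma \ref{le:partial}\,(2) then gives a measure on the $2$-contact pairs whose second marginal is $\mm\llcorner_\De$ and whose first marginal is at most $J_{K,N}(t|\D u|,tg)\,\mm$. We call such a measure a \emph{contact plan}. We use the same term for \eqref{eq:abpstar} and $J^*_{K,N}$.

\subsection{Functional ABP estimate}

The following proposition is a weak form of the inequality $\Delta w\ge\Lambda(|\D w|,\rho)$. In $\R^n$ it reduces to the inequality between the trace and the determinant of $I+\nabla^2w$.

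\begin{proposition}\label{pr:fun}
Let $X$ be a $\CD(K,N)$ space, $1<N\le\infty$, and let $w$ be given by \eqref{eq:w}. Let $\Pi$ be a measure on $\Gamma_w$ with first marginal $\rho\mm$ and second marginal at most $\mm$. Let $U$ be a bounded open set on which $\rho$ is bounded below by a positive constant. Then for all $0\le f\in W^{1,2}(X)\cap C_c(U)$,
\begin{equation}\label{eq:fun}
\int_{\{f>0\}} f\,\Lambda(|\D w|,\rho)\d\mm\le\frac12\int_U\big(|\D(w-f)|^2-|\D w|^2\big)\d\mm .
\end{equation}
\end{proposition}

\begin{proof}
Define
\begin{align*}
F(r)&:=Nr^{1-1/N},&\Phi(\xi)&:=(N-1)\xi^{-1/(N-1)},&\rho_0&:=f^{N/(N-1)}&&\text{if }N<\infty,\\
F(r)&:=r-r\log r,&\Phi(\xi)&:=-\log\xi,&\rho_0&:=f&&\text{if }N=\infty .
\end{align*}
By Young's inequality,
\begin{equation}\label{eq:young}
F(r)\le\xi+r\,\Phi(\xi)\qquad(r\ge0,\ \xi>0).
\end{equation}
On $\{f>0\}$, equality holds for $(r,\xi)=(\rho_0,f)$, and $\rho_0\Phi'(f)=-1$.

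In Steps 1 and 2 we assume that $f$ is Lipschitz and not identically zero. Let $\zeta:=\rho_0/\rho$ on $U$ and $\zeta:=0$ elsewhere. This function is bounded. Disintegrate $\Pi=\int_\De\Pi_y\otimes\delta_y\d\mm(y)$, where $\Pi_y(X)\le1$. The plan $\zeta(x)\Pi$ has marginals $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$, with $\rho_1(y)=\int\zeta\d\Pi_y$. Both have bounded density and bounded support. This plan is optimal, and all optimal plans from $\mu_0$ to $\mu_1$ are concentrated on $\Gamma_w$.

Let $\rho_s\mm=(\ev_s)_\sharp\PP$ be the geodesic given by the $\CD(K,N)$ condition, or by (C2) if $N=\infty$. The plan $\PP$ need not induce $\zeta\Pi$.

\medskip
{\bf Step 1.} We show that
\begin{equation}\label{eq:lower}
\liminf_{s\downarrow0}\frac1s\int\big(F(\rho_s)-F(\rho_0)\big)\d\mm\ge\int_{\{f>0\}} f\,\Lambda(|\D w|,\rho)\d\mm .
\end{equation}
Let $N<\infty$ and write $\tau=\tau_{K,N}$. By Lemma \ref{le:first}\,(1) and (2), we have $\dist(x,y)=|\D w|(x)=\ell_1(y)$ almost everywhere, both for $\zeta\Pi$ and for the plan $\Sigma$ in \eqref{eq:cd}. By H\"older's inequality, $\rho_1(y)^{1-1/N}\ge\int\zeta^{1-1/N}\d\Pi_y$. Hence
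\begin{align*}
\int\rho_s^{1-1/N}\d\mm&\ge\int\tau^{(1-s)}(|\D w|)f\d\mm+\int\tau^{(s)}(\ell_1)\rho_1^{1-1/N}\d\mm\\
&\ge\int\tau^{(1-s)}(|\D w|)f\d\mm+\int\tau^{(s)}(|\D w|(x))\,\zeta(x)^{1-1/N}\d\Pi\\
&=\int f\Big[\tau^{(1-s)}(|\D w|)+\tau^{(s)}(|\D w|)\rho^{1/N}\Big]\d\mm .
\end{align*}
Subtract $\int f\d\mm$ and multiply by $N/s$. Since $\tau^{(1-s)}(\theta)\ge1-Cs$ for bounded $\theta$, Fatou's lemma gives \eqref{eq:lower}.

Let $N=\infty$. Jensen's inequality gives $\rho_1(y)\log\rho_1(y)\le\int\zeta\log\zeta\d\Pi_y$, and so $\mathrm{Ent}(\mu_0)-\mathrm{Ent}(\mu_1)\ge\int f\log\rho\d\mm$. By Lemma \ref{le:first}\,(3), the transport cost equals $\int f|\D w|^2\d\mm$. Thus \eqref{eq:cdinf} gives \eqref{eq:lower}.

\medskip
{\bf Step 2.} We bound the same difference quotient from above. Let $S$ be a compact set containing $U$ and all geodesics in $\supp\PP$. Choose $L$ with $|f(\gamma_s)-f(\gamma_0)|\le Ls$ on $\supp\PP$. The measure $\widehat\PP:=\rho_0(\gamma_0)^{-1}\PP$ is finite, because $(\ev_0)_\sharp\widehat\PP=\mm\llcorner_{\{f>0\}}$. Fix $\eps>0$ and apply \eqref{eq:young} on $S$ with $r=\rho_s$ and $\xi=f+\eps s$. This gives
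\[
\frac1s\int\big(F(\rho_s)-F(\rho_0)\big)\d\mm\le\eps\,\mm(S)+\int Z_s\d\widehat\PP,\qquad
Z_s:=\frac{\Phi(f(\gamma_s)+\eps s)-\Phi(f(\gamma_0))}{s\,|\Phi'(f(\gamma_0))|}.
\]
We have $f(\gamma_0)\le(1+L/\eps)(f(\gamma_s)+\eps s)$. As $\Phi$ is decreasing and $|\Phi'|$ is a negative power, the mean value theorem gives $Z_s\le C_\eps$, independently of $s$ and $\gamma$. For $\delta>0$, Taylor's formula gives
\[
Z_s=\frac{f(\gamma_0)-f(\gamma_s)}s-\eps+O(s)\qquad\text{uniformly on }\{f(\gamma_0)>\delta\}.
\]
The restriction of $\widehat\PP$ to this set is bounded by a multiple of $\PP$, so Lemma \ref{le:first}\,(3) applies to it. Therefore
\[
\limsup_{s\downarrow0}\int Z_s\d\widehat\PP\le C_\eps\,\mm(\{0<f\le\delta\})+\frac12\int_{\{f>\delta\}}\big(|\D(w-f)|^2-|\D w|^2\big)\d\mm .
\]
The last integrand vanishes a.e.\ on $\{f=0\}$. Let $\delta\to0$ and then $\eps\to0$. Together with \eqref{eq:lower}, this proves \eqref{eq:fun} for Lipschitz $f$.

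\medskip
{\bf Step 3.} Let $f$ be general. Choose $\chi\in\Lip_c(U)$ with $\chi\ge f$, and $\bar w\in\Lip_c(X)$ equal to $w$ on $U$. By (S2) there are $v_n\in\Lip_c(X)$ converging in energy to $\bar w-f$.

Convergence in energy is preserved by taking the maximum or the minimum with a fixed $h\in W^{1,2}$. This follows from lower semicontinuity and the identity
\[
|\D(v_n\wedge h)|^2+|\D(v_n\vee h)|^2=|\D v_n|^2+|\D h|^2 .
\]
So we may assume $\bar w-\chi\le v_n\le\bar w$. Then $f_n:=\bar w-v_n\in\Lip_c(U)$ satisfies $0\le f_n\le\chi$, and \eqref{eq:fun} holds for $f_n$. The right-hand sides converge. Since $\Lambda(|\D w|,\rho)$ is bounded below on $U$, Fatou's lemma along an a.e.\ convergent subsequence finishes the proof.
\end{proof}

\subsection{Main results}

\subsubsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(i)}]
Replacing $(u,g,t)$ by $(tu,tg,1)$, we may assume $t=1$. Write $J=J_{K,N}$.

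\medskip
{\bf Step 1.} The constraint. On $\overline\Omega\times\De$ define
\[
Q(y):=\min_{\overline\Omega}\Big(u+\frac{\dist_y^2}2\Big),\qquad H(x,y):=u(x)+\frac{\dist^2(x,y)}2-Q(y)\ge0 .
\]
The function $H$ is continuous and vanishes exactly at the $2$-contact pairs. As $\eta\downarrow0$, the compact sets
\[
\Rem^\eta:=\big\{x\in\overline\Omega:\min_{y\in\De}H(x,y)\le\eta\big\}
\]
decrease to $\Rem_2$. We take $\eta$ so small that $\Rem^\eta\subset\Omega$. Let $\Theta:=\max_{\overline\Omega\times\De}\dist$ and
\begin{equation}\label{eq:h}
h_\eta(x):=\eta+\max_{0\le\theta\le\Theta}J\Big(\theta,\ g(x)-\frac{(\theta-|\D u|(x))^2}{2\eta}\Big).
\end{equation}
By the hypothesis on $g$, the function $h_\eta$ is integrable on $\Rem^\eta$. It decreases as $\eta\downarrow0$, and its limit is at most $J(|\D u|,g)$ a.e. To see this, fix $x$ and take a convergent sequence of maximizers in \eqref{eq:h}. Either its limit is $|\D u|(x)$, or the second argument of $J$ tends to $-\infty$. It therefore suffices to prove
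\begin{equation}\label{eq:goal}
\mm(\De)\le\int_{\Rem_2}h_\eta\d\mm .
\end{equation}

{\bf Step 2.} A partial transport problem. Apply Lemma \ref{le:partial}\,(1) with
\[
Y=\Rem^\eta,\quad\alpha=h_\eta\mm,\qquad Z=\De,\quad\beta=\mm,\qquad b=\eta-H .
\]
We obtain $\Pi,p,q$. Let $\rho\mm$ be the first marginal of $\Pi$, and define $w$ by \eqref{eq:w} with $\psi:=Q+\eta-q$. Then
\begin{equation}\label{eq:wu}
w(x)-u(x)=\max_{y\in\De}\big(\eta-H(x,y)-q(y)\big),\qquad x\in\overline\Omega .
\end{equation}
Hence $w-u\le\eta$ on $\overline\Omega$, $w<u$ on $\overline\Omega\setminus\Rem^\eta$, and $w-u\le p$ on $\Rem^\eta$. For $\Pi$-a.e.\ $(x,y)$, the bracket in \eqref{eq:wu} equals $p(x)$, so $\Pi$ is concentrated on $\Gamma_w$. The open set $U:=\{x\in\Omega:w(x)>u(x)\}$ lies in $\Rem^\eta\cap\{p>0\}$. Thus
\[
\rho=h_\eta\ge\eta\qquad\text{a.e.\ on }U .
\]

{\bf Step 3.} The set $U$ is empty. For $\delta>0$, let $f:=(w-u-\delta)^+$ on $\Omega$ and $f:=0$ elsewhere. Then $f\in W^{1,2}(X)\cap C_c(U)$ and $0\le f\le\eta$. On $\{f>0\}$, the functions $u+f/2$ and $w-f/2$ differ from $(u+w)/2$ by constants. Their weak gradients there are thus at most $(|\D u|+|\D w|)/2$. Test \eqref{eq:fun} and \eqref{eq:super} with $f/2$ and add:
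\begin{align*}
\int_{\{f>0\}}f\big(\Lambda(|\D w|,h_\eta)-g\big)\d\mm
&\le\int_{\{f>0\}}\Big(\frac{(|\D u|+|\D w|)^2}2-|\D u|^2-|\D w|^2\Big)\d\mm\\
&=-\frac12\int_{\{f>0\}}\big(|\D w|-|\D u|\big)^2\d\mm .
\end{align*}
On the other hand, $|\D w|\le\Theta$ a.e.\ on $\Omega$ by \eqref{eq:slopes}. So we may take $\theta=|\D w|(x)$ in \eqref{eq:h}. By \eqref{eq:inverse}, a.e.\ on $\{f>0\}$,
\[
f\big(\Lambda(|\D w|,h_\eta)-g\big)>-\frac f{2\eta}\big(|\D w|-|\D u|\big)^2\ge-\frac12\big(|\D w|-|\D u|\big)^2 .
\]
Hence the open set $\{f>0\}$ is null, and so it is empty. As $\delta$ is arbitrary, $w\le u$ on $\overline\Omega$.

\medskip
{\bf Step 4.} Conclusion. Given $y\in\De$, choose $x\in\overline\Omega$ with $H(x,y)=0$. Then \eqref{eq:wu} and Step 3 give $q(y)\ge\eta>0$. So the second marginal of $\Pi$ is all of $\mm\llcorner_\De$. Moreover $H=\eta-p-q\le0$ holds $\Pi$-a.e., so $\Pi$ is concentrated on $2$-contact pairs. Thus $\mm(\De)=\int_{\Rem_2}\rho\d\mm$, and $\rho\le h_\eta$ gives \eqref{eq:goal}.
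\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}\,{\rm(ii)}]
The first claim follows from Lemma \ref{le:contact}\,(2). For \eqref{eq:abp1}, let $\phi(z):=\min_{\overline\Omega}(u+\dist_z)$. This function is $1$-Lipschitz on $X$, and $\phi\le u$ on $\overline\Omega$. Hence every $1$-contact pair $(x,y)$ satisfies $\phi(x)=u(x)$ and $\phi(y)=\phi(x)+t$.

For $0<\eps\le t$, let $\De_\eps$ be the compact set of points $z$ with $\dist(x,z)=\eps$ and $\dist(z,y)=t-\eps$ for some $1$-contact pair $(x,y)$. Then $\phi(z)=u(x)+\eps$, so $(x,z)$ is a $1$-contact pair of opening $\eps$. If $(x',z)$ is another such pair, then
\[
\phi(y)\le u(x')+\dist(x',y)\le u(x')+t=\phi(z)+t-\eps=\phi(y),
\]
so $x'\in\Rem_1\subset\Omega$. Thus part (i) applies to $\De_\eps$ with opening $\eps$. Let $\Pi_\eps$ be a contact plan for these data. By Lemma \ref{le:contact}, $|\D u|=1$ a.e.\ on $\Rem_1$, so the first marginal of $\Pi_\eps$ is at most $J_{K,N}(\eps,\eps g)\mm$.

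Apply (C3) to $\phi$, and write $Y(x):=Y_\alpha(x)$ for $x\in X_\alpha$. Let $T_\eps x$ be the point of the class of $x$ at which $\phi=\phi(x)+\eps$, when it exists. The map $T_\eps$ is injective and has Borel graph. The plan $\Pi_\eps$ lives on aligned pairs and has absolutely continuous marginals. Hence it is concentrated on the graph of $T_\eps$. Let
\[
\mathbf S:=\{x\in\Rem_1\cap\mathcal T:\ T_tx\text{ exists and lies in }\De\}.
\]
Taking $\eps=t$ shows that $\mm(\De)=\mm(T_t\mathbf S)$. For Borel $E\subset\mathbf S$ we have $T_\eps E\subset\De_\eps$, and so
\[
\int_E\Big(\frac{Y(T_\eps x)}{Y(x)}\Big)^{N-1}\d\mm=\mm(T_\eps E)=\Pi_\eps(E\times X)\le\int_EJ_{K,N}(\eps,\eps g)\d\mm .
\]
The same inequality therefore holds between the integrands, a.e.\ on $\mathbf S$. Now $J_{K,N}(\eps,\eps a)=1+\eps a+O(\eps^2)$ for fixed $a$. Letting $\eps\to0$ along a sequence, we find that the right derivative of $Y$ along the needle satisfies $Y'_+\le gY/(N-1)$ a.e.\ on $\mathbf S$. Since $Y''+\kappa Y\le0$, Sturm comparison gives
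\[
0\le Y(T_tx)\le c_\kappa(t)Y(x)+s_\kappa(t)Y'_+(x)\le\Big(c_\kappa(t)+\frac{s_\kappa(t)}{N-1}g(x)\Big)Y(x)
\]
for a.e.\ $x\in\mathbf S$. Here $s_\kappa(t)\ge0$, because needles have length at most $\pi/\sqrt\kappa$ when $\kappa>0$. Inserting this in the formula for $\mm(T_t\mathbf S)$ proves \eqref{eq:abp1}.
\end{proof}

\subsubsection*{Optimality}

\begin{proposition}\label{pr:sharp}
Let $K\in\R$ and $N\in(1,\infty]$. Within the class of $\RCD(K,N)$ spaces:
\begin{itemize}
\item[\rm(1)] if \eqref{eq:abp} always holds with a continuous $\widetilde J\ge0$ in place of $J_{K,N}$, then $\widetilde J\ge J_{K,N}$;
\item[\rm(2)] for $N<\infty$, equality occurs in \eqref{eq:abp1} with $\mm(\De)>0$;
\item[\rm(3)] for $N<\infty$, \eqref{eq:abp} can fail although $g\in L^p(\Omega)$ for all $p<N$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By continuity, it suffices to consider $\theta>0$ and $a$ with $J_{K,N}(\theta,a)>0$. Let $N<\infty$ and put
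\[
\lambda:=A(\theta)+\frac aN>0,\qquad Y:=c_\kappa+\Big(\frac\lambda\theta-\frac{c_\kappa(\theta)}{s_\kappa(\theta)}\Big)s_\kappa,\qquad u(x):=\theta x+\frac{\lambda-1}2x^2 .
\]
Then $Y(0)=1$ and $Y(\theta)=\lambda s_\kappa(\theta)/\theta>0$. As $\kappa\theta^2<\pi^2$, the function $Y$ is positive on a compact interval $X$ containing $[0,\theta]$ in its interior. With $\mm=Y^{N-1}\mathrm dx$, this is an $\RCD(K,N)$ space. We have $u'(0)=\theta$ and $\Delta u(0)=\lambda-1+(N-1)\theta Y'(0)=a$.

Take $t=1$, a small interval $\Omega$ around $0$, $g=\Delta u$ and $\De=[\theta-\delta,\theta+\delta]$. Then $\Rem_2=[-\delta/\lambda,\delta/\lambda]$, and as $\delta\to0$,
\[
\mm(\De)/\mm(\Rem_2)\to\lambda Y(\theta)^{N-1}=J_{K,N}(\theta,a).
\]
Hence $\widetilde J(\theta,a)\ge J_{K,N}(\theta,a)$. For $N=\infty$, use $\mm=e^{ax/\theta-Kx^2/2}\mathrm dx$ and $u(x)=\theta x$.

(2) On any of the intervals above, take $u(x)=x$, $g=(N-1)Y'/Y$ and $\De$ with $\De-t\subset\Omega$. Then $\Rem_1=\De-t$, and $Y(x+t)=c_\kappa(t)Y(x)+s_\kappa(t)Y'(x)$ gives equality.

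(3) Take $X=[0,2r]$ with $r<1$ small, $\mm=s_\kappa^{N-1}\mathrm dx$, $\Omega=[0,r)$, $\De=[0,r]$, $t=1$ and $u(x)=x$. Then $\Delta u=(N-1)c_\kappa/s_\kappa$ lies in $L^p(\Omega)$ for all $p<N$. But $\Rem_2=\{0\}$ is null.
\end{proof}

\subsubsection*{Proof of the converse}

The idea is to apply \eqref{eq:abpstar} twice, to $u$ with vertices in $\supp\mu_1$ and to $-u$ with vertices in $\supp\mu_0$. A fixed point argument selects $u$ so that both measures are sent to nearly the same place. The two Laplacian terms then cancel.

\begin{proposition}[Midpoints]\label{pr:mid}
Assume {\rm(b)} of Theorem \ref{th:conv}. Let $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$ be probability measures with bounded support. There is a probability measure $\omega$ on triples $(x_0,z,x_1)$ with the following properties, where $\theta:=\dist(x_0,x_1)$. The law of $(x_0,x_1)$ is an optimal plan from $\mu_0$ to $\mu_1$. Almost surely, $z$ is a midpoint of $x_0,x_1$ and $K\theta^2<N\pi^2$. The law of $z$ has a density $\rho$, and for all $N'\ge N$ and Borel $I\subset\R$,
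\begin{equation}\label{eq:mid}
\int_{\{\theta\in I\}}\rho(z)^{-1/N'}\d\omega\ge\int_{\{\theta\in I\}}\sigma^{(1/2)}_{K,N'}(\theta)\big(\rho_0(x_0)^{-1/N'}+\rho_1(x_1)^{-1/N'}\big)\d\omega .
\end{equation}
\end{proposition}

\begin{proof}
Write $J^*=J^*_{K,N}$ and $\De_i:=\supp\mu_i$.

\medskip
{\bf Step 1.} A fixed point. Fix an integer $n\ge1$, and let $\Omega$ be the open $(\sqrt{2n}+1)$-neighbourhood of $\De_0\cup\De_1$. By Lemma \ref{le:res}, we can split $\Omega$ into Borel sets $E_1,\dots,E_k$ of diameter at most $1/n$, on which every $u_v$ with $\|v\|_\infty\le n$ oscillates by at most $1/n^2$. Identify $v\in[-n,n]^k$ with the function $\sum_jv_j1_{E_j}$. Then $g_v$ oscillates by at most $1/n$ on each $E_j$.

Since $|u_v|\le n$, all minimizers of $\pm u_v+\dist_y^2$, over $X$ or over $\overline\Omega$, lie within $\sqrt{2n}$ of $y\in\De_0\cup\De_1$. So (b) applies with $t=1/2$. It gives a contact plan $\Pi_1$ for $(u_v,g_v,\De_1)$ and a contact plan $\Pi_0$ for $(-u_v,-g_v,\De_0)$. We call their variables $(z_i,x_i)$, with $x_i\in\De_i$. By Lemma \ref{le:contact}\,(1),
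\begin{equation}\label{eq:len}
2\dist(z_i,x_i)=|\D u_v|(z_i)\qquad\Pi_i\text{-a.e.}
\end{equation}
In particular, the first marginals are at most $C_n\mm$, uniformly in $v$. The probability measure $\Sigma_i:=\rho_i(x_i)\Pi_i$ has second marginal $\mu_i$. Call its first marginal $\nu_i$. Let $\mathcal Z(v)\subset[-1,1]^k$ be the set of all vectors $(\nu_1(E_j)-\nu_0(E_j))_j$ obtained in this way. It is non-empty and convex.

The graph of $\mathcal Z$ is closed. Indeed, if $v^l\to v$, then $u_{v^l}\to u_v$ and $g_{v^l}\to g_v$ uniformly on $\overline\Omega$, and $|\D u_{v^l}|\to|\D u_v|$ in $L^2$. So weak limits of contact plans for $v^l$ are contact plans for $v$. The integrals of $1_{E_j}(z_i)\rho_i(x_i)$ pass to the limit, because both marginals are bounded by a fixed multiple of $\mm$.

Apply Kakutani's theorem on $[-n,n]^k\times[-1,1]^k$ to the map
\[
(v,\xi)\mapsto\Big(\operatorname*{argmax}_{v'\in[-n,n]^k}v'\cdot\xi\Big)\times\mathcal Z(v).
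\]
We obtain $v$ and contact plans such that
\[
\int v\d(\nu_1-\nu_0)=n\delta_n,\qquad\delta_n:=\sum_j|\nu_1(E_j)-\nu_0(E_j)| .
\]
From now on $u:=u_v$ and $g:=g_v$.

\medskip
{\bf Step 2.} The limit $n\to\infty$. Put $\mathcal C_n:=\sum_i\int\dist^2(z_i,x_i)\d\Sigma_i$ and $W:=W_2(\mu_0,\mu_1)$. Evaluating at a midpoint of $x_0$ and $x_1$ gives
\[
\min(-u+\dist_{x_0}^2)+\min(u+\dist_{x_1}^2)\le\tfrac12\dist^2(x_0,x_1).
\]
Integrating against an optimal plan, we get $\int u\d(\nu_1-\nu_0)+\mathcal C_n\le W^2/2$.

By \eqref{eq:len}, $J^*(\dist(z_1,x_1),g(z_1)/2)>0$ holds $\Sigma_1$-a.e. This forces $-g(z_1)\le C(1+\dist^2(z_1,x_1))$, with $C=C(K,N)$. In the same way, $g(z_0)\le C(1+\dist^2(z_0,x_0))$ holds $\Sigma_0$-a.e. Since $v=u-g/n$, we obtain
\[
n\delta_n+\mathcal C_n\le\frac{W^2}2+\frac Cn(2+\mathcal C_n).
\]
Hence $\delta_n\to0$ and $\limsup\mathcal C_n\le W^2/2$. Glue the two plans cell by cell, omitting cells of zero mass:
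\[
\omega_n:=\sum_j\frac{\Sigma_0\llcorner_{E_j\times X}\otimes\Sigma_1\llcorner_{E_j\times X}}{\max\{\nu_0(E_j),\nu_1(E_j)\}} .
\]
The $(z_i,x_i)$-marginal of $\omega_n$ is at most $\Sigma_i$. Its mass is at least $1-\delta_n$, and $\dist(z_0,z_1)\le1/n$ holds $\omega_n$-a.e. The bound on $\mathcal C_n$ gives tightness. So a subsequence converges weakly to a probability measure $\omega$ under which $z_0=z_1=:z$, each $x_i$ has law $\mu_i$, and
\[
\int\big(\dist^2(x_0,z)+\dist^2(z,x_1)\big)\d\omega\le\frac{W^2}2 .
\]
The integrand is at least $\theta^2/2$, with equality only at midpoints. Thus the law of $(x_0,x_1)$ is optimal and $z$ is a midpoint. Let $\mu$ be the law of $z$.

\medskip
{\bf Step 3.} Cancellation of the Laplacians. For a bounded open interval $I$, let $M(I)$ be the supremum of $\frac12(b_0^{1/N}+b_1^{1/N})$ over all
\[
b_i=J^*(\theta_i/2,a_i)>0,\qquad0\le\theta_i\in I,\qquad a_0+a_1\le|I|,
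\]
with $\sup\emptyset:=0$. The conditions $b_i>0$ bound $a_0,a_1$ from below, and hence also from above. So $M(I)<\infty$. Moreover $b_i^{1/N}$ is affine in $a_i$ with non-negative slope. Therefore
\begin{equation}\label{eq:M}
\limsup_{I\downarrow\{r\}}M(I)\le\bar c(r):=\begin{cases}c_{K/N}(r/2)&\text{if }Kr^2<N\pi^2,\\0&\text{otherwise.}\end{cases}
\end{equation}

Fix $N'\ge N$ and put $\Psi:=\rho_0(x_0)^{-1/N'}+\rho_1(x_1)^{-1/N'}$. For a bounded open set $O\subset X$, let
\[
G:=\{z_1\in O,\ 2\dist(z_0,x_0)\in I,\ 2\dist(z_1,x_1)\in I\},\qquad G_j:=G\cap\{z_1\in E_j\}.
\]
Let $b_{1,j}$ be the supremum of $J^*(r/2,g(z)/2)$ over $0\le r\in I$ and $z\in E_j$. Define $b_{0,j}$ likewise with $-g$. By \eqref{eq:len} and the definition of a contact plan,
\[
\int_{G_j}\rho_i(x_i)^{-1}\d\omega_n\le\Pi_i\big(\{z_i\in E_j,\ |\D u|(z_i)\in I\}\big)\le b_{i,j}\,\mm(E_j).
\]
If $\omega_n(G_j)>0$, then $b_{0,j}$ and $b_{1,j}$ are both positive. For $n\ge1/|I|$, the oscillation bound on $g$ and the power mean inequality then give $b_{0,j}^{1/N'}+b_{1,j}^{1/N'}\le2M(I)^{N/N'}$. Apply H\"older's inequality on each such $G_j$, and then to the sum over $j$:
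\[
\int_G\Psi\d\omega_n\le2M(I)^{N/N'}\,\omega_n(G)^{1-1/N'}\,\mm\big(\{\dist(\cdot,O)\le1/n\}\big)^{1/N'} .
\]
The left-hand side is lower semicontinuous along our subsequence. Indeed, $G$ is open, the $x_i$-marginals of $\omega_n$ are at most $\mu_i$, and $\rho_i^{-1/N'}$ is an $L^1(\mu_i)$-limit of non-negative bounded continuous functions. Also $\limsup\omega_n(G)\le\mu(\overline O)$. Let $n\to\infty$, shrink $O$ to a compact set, and use inner regularity. For all bounded Borel sets $E$ we get
\begin{equation}\label{eq:sets}
\int_{\{z\in E,\ \theta\in I\}}\Psi\d\omega\le2M(I)^{N/N'}\mu(E)^{1-1/N'}\mm(E)^{1/N'} .
\end{equation}

{\bf Step 4.} The pointwise inequality. Since $\Psi>0$, \eqref{eq:sets} with a large interval $I$ shows that $\mu=\rho\mm$. The law of $(z,x_1)$ is an optimal plan, so $\theta$ is a function of $z$ by Lemma \ref{le:first}\,(2). For $E\subset\{\rho\ge r\}$ we have $\mm(E)\le\mu(E)/r$. Using \eqref{eq:sets} for all rational $r>0$ and all rational intervals $I$, and then \eqref{eq:M}, we obtain
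\[
\mathbb E_\omega[\Psi\,|\,z]\le2\,\bar c(\theta)^{N/N'}\rho(z)^{-1/N'}\qquad\omega\text{-a.e.}
\]
In particular $\bar c(\theta)>0$, that is, $K\theta^2<N\pi^2$. By the product formula for the cosine, $k\mapsto\log c_k(\theta/2)$ is concave on $\{k\theta^2<\pi^2\}$, and it vanishes at $k=0$. Hence
\[
2\,\bar c(\theta)^{N/N'}\le2c_{K/N'}(\theta/2)=1/\sigma^{(1/2)}_{K,N'}(\theta).
\]
Integration gives \eqref{eq:mid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
Assume (a). Then $X$ is a PI space. The proofs of Proposition \ref{pr:fun} and Theorem \ref{th:main}\,(i) apply word for word with $\sigma,A^*,B^*,J^*$ in place of $\tau,A,B,J$. This gives (b).

Assume (b). We iterate midpoints, as in \cite{BS,Raj}. Starting from $\mu_0,\mu_1$, Proposition \ref{pr:mid} defines $\mu_s=\rho_s\mm$ for all dyadic $s$. These measures extend to a $W_2$-geodesic $\mu_s=(\ev_s)_\sharp\PP$ supported in a fixed compact set $S$.

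By Lemma \ref{le:first}\,(2), for dyadic $s$ there is a function $\ell_s$ with $\ell_s(\gamma_s)=\dist(\gamma_0,\gamma_1)$ $\PP$-a.e. By the same lemma, for dyadic $a<b$, every optimal plan from $\mu_a$ to $\mu_b$ is concentrated on
\[
\{\dist(x,y)=(b-a)\ell_a(x)=(b-a)\ell_b(y)\}.
\]
In particular $K\ell_s^2<N\pi^2$ holds $\mu_s$-a.e. Fix $N'\ge N$, and define measures on $[0,\infty)$ by $\mathcal E_s:=(\ell_s)_\sharp(\rho_s^{1-1/N'}\mm)$. For neighbouring dyadic numbers $a<b$ of the same generation, \eqref{eq:mid} says that
\[
\mathcal E_{(a+b)/2}(\mathrm d\theta)\ge\sigma^{(1/2)}_{K,N'}\big((b-a)\theta\big)\,(\mathcal E_a+\mathcal E_b)(\mathrm d\theta).
\]
The functions $s\mapsto\sigma^{(s)}_{K,N'}(\theta)$ and $s\mapsto\sigma^{(1-s)}_{K,N'}(\theta)$ satisfy this recursion with equality. By induction,
\[
\mathcal E_s\ge\sigma^{(1-s)}_{K,N'}\,\mathcal E_0+\sigma^{(s)}_{K,N'}\,\mathcal E_1 .
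\]
Taking total masses gives the $\CD^*(K,N)$ inequality for dyadic $s$, with $\Sigma=(\ev_0,\ev_1)_\sharp\PP$.

For general $s$, let $\rho_s$ be the density of the absolutely continuous part of $\mu_s$. The functional $\int\rho^{1-1/N'}\d\mm$ is weakly upper semicontinuous on measures supported in $S$ \cite{Sturm}. So, by Fatou's lemma, the inequality extends to all $s$. Its left-hand side is at most $(\int\rho_s\d\mm)^{1-1/N'}\mm(S)^{1/N'}$, and its right-hand side has lower limit at least $1$ as $N'\to\infty$. Hence $\mu_s\ll\mm$, and (a) holds.

The last claim follows from Theorem \ref{th:main}, the inequality $J_{K,N}\le J^*_{K,N}$, and (C1).
\end{proof}

\subsubsection*{Applications}

We first compare our estimate with \eqref{eq:han}.

\begin{corollary}\label{co:han}
In Theorem \ref{th:main}, let $N<\infty$ and $g\le L$ for a constant $L\in\R$. Let $\theta_-$ and $\theta_+$ be the infimum and the supremum of the distance on $\De\times\Omega$. Then, with $i=2$ in case {\rm(i)} and $i=1$ in case {\rm(ii)},
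\[
\mm(\De)\le\mm(\Rem_i)\max_{\theta_-\le\theta\le\theta_+}J_{K,N}(\theta,tL).
\]
Moreover $J_{K,N}(\theta,a)<J^*_{K,N}(\theta,a)$ whenever $K\theta\ne0$ and $J^*_{K,N}(\theta,a)>0$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:contact}, $\theta_-\le t|\D u|\le\theta_+$ a.e.\ on $\Rem_i$. For the second claim, we may assume $\kappa\theta^2<\pi^2$. The function
\[
k\mapsto\frac{\theta c_k(\theta)}{s_k(\theta)}=1-2\sum_{j\ge1}\frac{k\theta^2}{j^2\pi^2-k\theta^2}
\]
is strictly concave, and $K/N=\frac1N\cdot0+\frac{N-1}N\kappa$. Hence $A<A^*$, while $B\ge B^*$.
\end{proof}

For $L\ge0$, the function $J^*_{K,N}(\cdot,tL)$ is non-decreasing if $K\le0$ and non-increasing if $K\ge0$. So the choice $L=\|(\Delta u)^+\|_{L^\infty}$ recovers \eqref{eq:han}.

The integral form also gives Alexandroff's maximum principle with an $L^N$ right-hand side.

\begin{corollary}[Maximum principle]
Let $X$ be a $\CD(0,N)$ space, $1<N<\infty$, with $\vartheta:=\lim_{r\to\infty}r^{-N}\mm(B_r(x))>0$. Let $u,g$ be as in Theorem \ref{th:main}, with $u\ge0$ on $\partial\Omega$. Then
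\[
\sup_\Omega u^-\le\frac{\operatorname{diam}\Omega}{N\vartheta^{1/N}}\,\|g^+\|_{L^N(\Omega)} .
\]
\end{corollary}

\begin{proof}
Let $x\in\Omega$ with $u(x)<0$, let $0<\lambda<-u(x)/\operatorname{diam}\Omega$, and let $\De:=\overline B_{\lambda t}(x)$. For $y\in\De$ and $z\in\partial\Omega$, the triangle inequality gives $\dist^2(z,y)\ge\dist^2(x,y)-2\lambda t\operatorname{diam}\Omega$. Hence $z$ does not minimize $u+\dist_y^2/(2t)$, and $\Rem_2\subset\Omega$. By \eqref{eq:abp}, $\mm(\De)\le\int_\Omega(1+tg^+/N)^N\d\mm$. Divide by $t^N$ and let $t\to\infty$ to get $\vartheta\lambda^N\le N^{-N}\|g^+\|_{L^N(\Omega)}^N$.
\end{proof}

\end{document}
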